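# Optimal local control of area-preserving twist maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the smallest control term, measured by its total variation, that gives an area-preserving twist map an invariant curve of prescribed frequency. No closeness to integrability and no arithmetic condition are assumed. The minimum is attained, and it is given exactly in terms of the actions of ordered periodic orbits of the uncontrolled map. It is never smaller than Mather's $\Delta W$. For the standard map with $\varepsilon\ge4$ it equals $\Delta W$ at every frequency.

## 1. Introduction

A single invariant curve is enough to stop transport in an area-preserving map. Hamiltonian control creates such barriers by adding a term to the generating function, and one wants this term to be as small as possible. For a perturbation of size $\varepsilon$, Chandre, Vittot and Ciraolo [1] construct a control term $f(\varphi)$ of order $\varepsilon^2$ together with an explicit invariant curve. Their construction needs $\varepsilon$ small and a solvable cohomological equation, and it does not fix the rotation number. Related schemes are given in Refs. [2,3], and control terms of arbitrary order near an elliptic point in Ref. [4]. These works give upper bounds only.

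The size of a control term is closely tied to the flux across a curve. MacKay, Meiss and Percival [5] built partial barriers whose flux is given by Mather's action difference $\Delta W$ [6]. Golé computed the flux across ghost circles [7], and Dewar and Meiss minimized a quadratic flux [8]. Polterovich [9] showed that the barriers of Ref. [5] through hyperbolic cantori minimize the flux locally, but in general not globally. MacKay [10] showed that the analogous curves through periodic orbits are in general not even local minimizers.

In this article we solve the global minimization problem at fixed frequency for twist maps. The least size $\mathcal C(\omega)$ of a control term is the least variation of the action along maximal ordered families of periodic orbits, or a limit of such quantities when $\omega$ is non-resonant. It satisfies
$$\Delta W(\omega)\le \mathcal C(\omega)\le 2\pi\sqrt{M\,\Delta W(\omega)},$$
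where $M$ bounds the second derivatives of the Lagrangian generating function. To our knowledge the exact formula and these bounds are new.

In Sec. 2, we derive the optimal control term and its size, and collect the results in a theorem. In Sec. 3, we apply them to the standard map and compare with Ref. [1].

## 2. Derivation of the optimal control term

### 2.1. Control terms and circle maps

The maps of Ref. [1] are generated by $S(A',\varphi)=A'\varphi+H(A')+\varepsilon V(A',\varphi)$. Under the twist condition, the Legendre transform $h(\varphi,\varphi')=A'\varphi'-S$ generates the same map through $A=-h_1$, $A'=h_2$, where subscripts denote partial derivatives. We consider any smooth $h$ such that
$$h(\varphi+2\pi,\varphi'+2\pi)=h(\varphi,\varphi'),\qquad h_{12}\le-\kappa<0,\qquad |h_{ij}|\le M. \tag{1}$$
Adding a periodic $C^1$ control term $f(\varphi)$ to $S$ replaces $h$ by $h-f$, so the controlled map is
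$$A=-h_1(\varphi,\varphi')+f'(\varphi),\qquad A'=h_2(\varphi,\varphi'). \tag{2}$$
The size of $f$ is $\|f\|=\frac12\int_0^{2\pi}|f'|$. By an invariant curve we mean a continuous invariant graph $A=\Lambda(\varphi)$. For smooth $f$, every non-contractible invariant circle is such a graph, by Birkhoff's theorem [11].

Let $\mathcal G$ be the set of increasing homeomorphisms of $\mathbb R$ commuting with $\varphi\mapsto\varphi+2\pi$, and let $\rho(g)=\lim g^n(0)/n$. By Eq. (2), the graph of $\Lambda$ is invariant with induced map $g\in\mathcal G$ if and only if
$$\Lambda(\varphi)=h_2(g^{-1}\varphi,\varphi),\qquad f'(\varphi)=E_g(\varphi):=h_2(g^{-1}\varphi,\varphi)+h_1(\varphi,g\varphi). \tag{3}$$
This is Herman's formula [11]. Integrating $dh$ along the graph of $g$ gives
$$\int_a^b h_1(\varphi,g\varphi)\,d\varphi+\int_{ga}^{gb}h_2(g^{-1}\varphi,\varphi)\,d\varphi=h(b,gb)-h(a,ga). \tag{4}$$
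With $b=a+2\pi$, we see that $E_g$ has zero mean. So every $g\in\mathcal G$ defines a control term, of size
$$\mathcal F(g)=\frac12\int_0^{2\pi}|E_g|. \tag{5}$$
This is also the flux of the uncontrolled map across the curve. Since $\int_0^{2\pi}|g^{-1}-\tilde g^{-1}|=\int_0^{2\pi}|g-\tilde g|$, we have
$$|\mathcal F(g)-\mathcal F(\tilde g)|\le2\pi M\|g-\tilde g\|_\infty. \tag{6}$$

We call $\omega=2\pi p/q$ resonant, with $p/q$ in lowest terms. The curve has *frequency* $\omega$ if $\rho(g)=\omega$ in the non-resonant case, and if $g^q=\mathrm{id}+2\pi p$ in the resonant case. Other curves with a resonant rotation number are treated in Sec. 2.5. Our aim is to compute
$$\mathcal C(\omega)=\inf\{\mathcal F(g): g\text{ has frequency }\omega\}.$$

We first check that smooth control terms give the same infimum. Let $R_\omega(\theta)=\theta+\omega$, and let $g$ have frequency $\omega$. We use the classical properties of the rotation number [12].

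- If $\omega$ is resonant, then $g=\psi R_\omega\psi^{-1}$ with $\psi^{-1}=q^{-1}\sum_{j=0}^{q-1}(g^j-j\omega)$.
- Otherwise $\rho(g-\delta)<\omega<\rho(g+\delta)$ for all $\delta>0$. If $\tilde g$ is a smooth diffeomorphism within $\delta$ of $g$, some $\tilde g+t$ with $|t|\le2\delta$ has rotation number $\omega$. By Denjoy's theorem it equals $\psi R_\omega\psi^{-1}$ for some $\psi\in\mathcal G$.

We then replace $\psi-\mathrm{id}$ by its Fejér means. By Eq. (6), the infimum can be restricted to $g=\psi R_\omega\psi^{-1}$, where $\psi-\mathrm{id}$ is a trigonometric polynomial and $\psi'>0$. The curve and the control term are then explicit:
$$\Lambda(\psi(\theta))=h_2(\psi(\theta-\omega),\psi(\theta)),\qquad f'(\psi(\theta))=\Lambda(\psi(\theta))+h_1(\psi(\theta),\psi(\theta+\omega)). \tag{7}$$
Varying $\omega$ at fixed $\psi$ shows that, for every $\omega$,
$$\limsup_{\omega'\to\omega}\mathcal C(\omega')\le\mathcal C(\omega). \tag{8}$$

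### 2.2. Reduction of a given control term

We use the gradient flow that underlies ghost circles [7]:
$$\dot x_i=-E_i(x),\qquad E_i(x)=h_2(x_{i-1},x_i)+h_1(x_i,x_{i+1}),\qquad i\in\mathbb Z. \tag{9}$$
The difference $d$ of two solutions satisfies
$$\dot d_i=-\alpha_id_i+\beta_i^+d_{i+1}+\beta_i^-d_{i-1},\qquad|\alpha_i|\le2M,\quad\kappa\le\beta_i^\pm\le M, \tag{10}$$
and so does the velocity $\dot x$. This gives the usual *comparison principle*: a bounded solution of Eq. (10) that is initially nonnegative and nonzero has all its components positive for $t>0$.

Given $g\in\mathcal G$, we solve
$$\partial_t\psi_t=-e_t,\qquad\psi_0=\mathrm{id},\qquad e_t=h_2(\psi_t\circ g^{-1},\psi_t)+h_1(\psi_t,\psi_t\circ g).$$
This equation is globally Lipschitz in the uniform norm. Each sequence $x_i=\psi_t(g^i\theta)$ solves Eq. (9), so $\psi_t\in\mathcal G$ by comparison. We set $g_t=\psi_tg\psi_t^{-1}$, so that $E_{g_t}\circ\psi_t=e_t$.

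Assume first that $g$ is a smooth diffeomorphism. Put $u=\partial_\theta\psi_t\ge0$ and
$$\mathcal Lw=-\alpha w+\beta\,(w\circ g)+(\beta w)\circ g^{-1},$$
where $\alpha=h_{22}(\psi_t\circ g^{-1},\psi_t)+h_{11}(\psi_t,\psi_t\circ g)$ and $\beta=-h_{12}(\psi_t,\psi_t\circ g)$. The adjoint in $L^2(d\theta)$ is
$$\mathcal L^*u=-\alpha u+\beta\,(u\circ g)\,g'+((\beta u)\circ g^{-1})\,(g^{-1})'.$$
Differentiation gives $\partial_te=\mathcal Le$ and $\partial_tu=-\partial_\theta e=\mathcal L^*u$. Since $\beta>0$, we also have $\partial_t|e|\le\mathcal L|e|$ almost everywhere. Therefore
$$2\frac{d}{dt}\mathcal F(g_t)=\frac d{dt}\int_0^{2\pi}|e|\,u\,d\theta\le2\int_0^{2\pi}|e|\,\mathcal L^*u\,d\theta=-2\int_0^{2\pi}|e|\,\partial_\theta e\,d\theta=0.$$
By Gronwall's lemma, $\psi_t$ depends continuously on $g$ in the uniform topology. With Eq. (6), we obtain for every $g\in\mathcal G$ and $t\ge0$
$$\mathcal F(g_t)\le\mathcal F(g). \tag{11}$$

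The flow also provides compactness. For $\theta<\theta'\le\theta+2\pi$, let $d_i=\psi_t(g^i\theta')-\psi_t(g^i\theta)\in(0,2\pi]$. By Eq. (10), $|\dot d_i|\le B:=8\pi M+2\pi$, and
$$d_0(1)\ge\kappa \mathrm e^{-2M}\int_0^1d_{\pm1}(t)\,dt\ge\frac{\kappa \mathrm e^{-2M}}{2B}\,d_{\pm1}(1)^2.$$
So $g_1$ and $g_1^{-1}$ satisfy a Hölder estimate of exponent $1/2$ that is independent of $g$. Moreover $|g_1-\mathrm{id}-\rho(g)|\le2\pi$.

We apply the time-one flow and the Arzelà–Ascoli theorem to a minimizing sequence. It follows that $\mathcal C(\omega)$ is attained. The same argument, applied to optimal maps with frequencies tending to $\omega$, gives a map $g\in\mathcal G$ with
$$\rho(g)=\omega,\qquad\mathcal F(g)\le\liminf_{\omega'\to\omega}\mathcal C(\omega'). \tag{12}$$
Together with Eq. (8), this shows that $\mathcal C$ is continuous at every non-resonant $\omega$. It remains to compute $\mathcal C$ at resonances.

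### 2.3. Exact size at a resonance

Fix $\omega=2\pi p/q$. Let $X\simeq\mathbb R^q$ be the space of sequences with $x_{i+q}=x_i+2\pi p$, and let
$$W(x)=\sum_{i=0}^{q-1}h(x_i,x_{i+1}).$$
On $X$, Eq. (9) is the gradient flow of $W$. The critical points of $W$ are the periodic orbits of type $p/q$ of the uncontrolled map. We order $X$ componentwise, and write $x<y$ if all the inequalities are strict. By comparison, distinct comparable critical points are strictly ordered, and the order interval between them is forward invariant.

Choose integers $r,s$ with $rp-sq=1$, and set $(\tau x)_i=x_{i+r}-2\pi s$. Then $W\circ\tau=W$, $\tau^qx=x+2\pi$ and $(\tau^px)_i=x_{i+1}$. Moreover, $\tau$ increases $\sum_{i=0}^{q-1}x_i$ by $2\pi$.

We call $x$ *ordered* if $x\le\tau x$. In that case the intervals $[x_i,(\tau x)_i]$, $0\le i<q$, tile the circle, and every point of $[x,\tau x]$ is ordered. It is standard that $W$ attains its minimum and that its minimizers are ordered [12].

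A *chain* is a nonempty, totally ordered set $\Gamma$ of critical points with $\tau\Gamma=\Gamma$. Its variation is
$$\mathcal V(\Gamma)=\frac12\sup\sum_{j=1}^n|W(a^j)-W(a^{j-1})|,$$
where the supremum is over $a^0<\dots<a^n=\tau a^0$ in $\Gamma$. We compare $\mathcal C(\omega)$ with the variation of chains that are maximal for inclusion.

*From a control term to a chain.* Let $\rho(g)=\omega$. Put
$$P=\{\theta:g^q\theta=\theta+2\pi p\},\qquad\sigma=g^r-2\pi s.$$
For $\theta\in P$, let $y_t(\theta)=(\psi_t(g^i\theta))_i\in X$. This is increasing in $\theta$, and $y_t(\sigma\theta)=\tau y_t(\theta)$. Summing Eq. (4) along periodic orbits of $g_t$ gives
$$W(y_t(\theta'))-W(y_t(\theta))=\sum_{i=0}^{q-1}\int_{y_t(\theta)_i}^{y_t(\theta')_i}E_{g_t}.$$
For $\theta_0<\dots<\theta_n=\sigma\theta_0$ in $P$, the tiling property and Eq. (11) then give
$$\frac12\sum_{j=1}^n|W(y_t(\theta_j))-W(y_t(\theta_{j-1}))|\le\mathcal F(g).$$

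Each trajectory $y_t(\theta)$ is trapped between two translates of a minimizer, so $\nabla W$ tends to zero along it. By Helly's theorem there are times $t_n\to\infty$ such that $y_{t_n}(\theta)$ converges for all $\theta\in P$. The limit $k(\theta)$ is critical and nondecreasing in $\theta$, and $k\circ\sigma=\tau k$. Hence $K=k(P)$ is a chain, and
$$\mathcal V(K)\le\mathcal F(g). \tag{13}$$

Suppose that a critical point $c\notin K$ is comparable with all of $K$. If $k(\theta)<c$, then $y_{t_n}(\theta)<c$ for some $n$. This inequality holds for nearby $\theta$, and it persists in time. So $\{k<c\}$ is open in $P$, and likewise $\{k>c\}$. These two nonempty sets partition $P$.

If $g$ has frequency $\omega$, then $P=\mathbb R$ is connected, so no such $c$ exists. In that case $K$ is a maximal chain.

*From a chain to a control term.* For a continuous nondecreasing path $y$ in $X$, define its cost as $\frac12\sum_{i=0}^{q-1}\int|E_i(y)|\,dy_i$.

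Suppose that $y$ joins $x$ to $\tau x$. Extend it to a path satisfying $y(\theta+2\pi/q)=\tau y(\theta)$, and put $\psi=y_0$, so that $y_i(\theta)=\psi(\theta+i\omega)$. The map $\psi^\delta=(1-\delta)\psi+\delta\,\mathrm{id}$ belongs to $\mathcal G$. As $\delta\to0$, the flux of $\psi^\delta R_\omega(\psi^\delta)^{-1}$ tends to the cost of $y$, and its orbits tend uniformly to the points of the extended path. In particular, $\mathcal C(\omega)$ is at most the cost of $y$.

Let $\Gamma$ be a maximal chain. It is closed, since its closure is a chain. Given $\eta>0$, choose $a^0<\dots<a^n=\tau a^0$ in $\Gamma$ so that successive points are either consecutive in $\Gamma$ or at $\ell^1$ distance at most $\eta$.

We join the close pairs by segments. A segment of length $\ell$ with a critical endpoint costs at most $2M\ell^2$. The lengths add up to at most $2\pi$, so these segments cost $O(\eta)$ in total.

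Now let $a<b$ be consecutive in $\Gamma$. By maximality, they are the only critical points in $[a,b]$. We join them by a variant of the Dancer–Hess alternative [13].

For small $\delta$, suppose that $W$ has a minimizer $z\ne a$ on $[a,a+\delta]$. Then $E_i(z)\le0$ for all $i$. This follows from minimality if $z_i>a_i$, and from $E_i(z)\le E_i(a)=0$ if $z_i=a_i$. So the trajectory of $z$ is nondecreasing and converges to $b$. Since all the $E_i$ have the same sign along it, its cost is $\frac12(W(z)-W(b))$. Adding the segment from $a$ to $z$ gives a path of cost $\frac12|W(a)-W(b)|+O(\delta^2)$.

The symmetric construction works if $W$ has a minimizer other than $b$ on $[b-\delta,b]$. If neither construction applied, $a$ and $b$ would both be strict local minima in $[a,b]$. Their basins would then partition this connected set into two nonempty open sets, which is impossible.

Letting $\delta\to0$ and then $\eta\to0$ gives $\mathcal C(\omega)\le\mathcal V(\Gamma)$. For the critical set of a ghost circle, this upper bound is essentially Golé's flux formula [7,10]. Applying Eq. (13) to an optimal $g$, we conclude that
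$$\mathcal C(2\pi p/q)=\min\{\mathcal V(\Gamma):\Gamma\text{ a maximal chain}\}. \tag{14}$$

### 2.4. Comparison with Mather's action difference

Let $m=\min W$. Let $m^*$ be the infimum of $\max W$ over all paths in $X$ joining some $x$ to $\tau x$. We set $\Delta W=m^*-m$.

Since $h_{12}<0$, the componentwise maximum and minimum satisfy
$$W(x\vee y)+W(x\wedge y)\le W(x)+W(y). \tag{15}$$
So taking the maximum or the minimum with a minimizer does not increase $W$. Let $a$ be any minimizer. We extend a path by $\tau$ and apply $x\mapsto(x\vee a)\wedge\tau a$. This shows that $m^*$ can be computed with paths from $a$ to $\tau a$ inside $[a,\tau a]$.

Thus $\Delta W$ is Mather's difference between the minimax and minimal actions. He proved that $\Delta W(2\pi p/q)$ converges when $2\pi p/q$ tends to a non-resonant $\omega$ [6]. The limit is denoted $\Delta W(\omega)$.

*Lower bound.* Take a smooth control term of the form (7). Put $\Sigma(x)=\sum_{i=0}^{q-1}f(x_i)$ and $W_\lambda=W-\lambda\Sigma$ for $0\le\lambda\le1$. Let $m_\lambda$, $m^*_\lambda$ and $\Delta_\lambda$ be the corresponding quantities, and let $a^\lambda$ be a minimizer of $W_\lambda$.

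The sequences $y(\theta)=(\psi(\theta+i\omega))_i$ are critical for $W_1$, so $W_1$ is constant on them. For the least $\theta$ with $y(\theta)\ge a^1$, the two sequences share a component, so they coincide. Hence $\Delta_1=0$.

For $z\in[a^\lambda,\tau a^\lambda]$, the tiling property gives
$$\Sigma(z)-\Sigma(a^\lambda)\le\int_0^{2\pi}(f')_+=\|f\|.$$
Let $\mu=\lambda-1/n$, so that $W_\mu=W_\lambda+\Sigma/n$. Using nearly optimal paths for $W_\lambda$ inside $[a^\lambda,\tau a^\lambda]$, we find
$$m^*_\mu\le m^*_\lambda+\frac{\Sigma(a^\lambda)+\|f\|}n.$$
Evaluating $W_\mu$ at $a^\mu$ gives
$$m_\mu\ge m_\lambda+\frac{\Sigma(a^\mu)}n.$$
We subtract these inequalities and sum over $\lambda=1/n,\dots,1$. The terms in $\Sigma$ telescope:
$$\Delta_0\le\Delta_1+\|f\|+\frac{\Sigma(a^1)-\Sigma(a^0)}n.$$
Letting $n\to\infty$ gives $\Delta W\le\|f\|$, and therefore
$$\Delta W\le\mathcal C(\omega). \tag{16}$$

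*Upper bounds.* We need a nondecreasing path on which $W$ stays close to $m^*$ or below. The argument is adapted from the monotonicity proof of Bienstock and Seymour [14].

Fix $\delta>0$. For some $n$ there are sequences $y^0=a,\dots,y^n=\tau a$ in $[a,\tau a]$ with
$$W(y^j)\le m^*+\delta,\qquad y^j\le y^{j-1}+\delta.$$
They form a compact set. We choose one that minimizes $\sum_jW(y^j)$ and, subject to this, the sum of all components. Suppose that $y^{j-1}\not\le y^j$, so that neither point is an endpoint.

- If $W(y^{j-1}\vee y^j)<W(y^j)$, we replace $y^j$ by $y^{j-1}\vee y^j$.
- Otherwise Eq. (15) gives $W(y^{j-1}\wedge y^j)\le W(y^{j-1})$, and we replace $y^{j-1}$ by $y^{j-1}\wedge y^j$.

Either replacement preserves the constraints and contradicts our choice. So the sequence is nondecreasing. Joining its points by segments gives, for any $\eta>0$ and $\delta$ small enough, a nondecreasing path from $a$ to $\tau a$ on which $W\le m^*+\eta$.

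Since $\partial_i^2W\le2M$, we have $E_i^2\le4M(W-m)$. The path has $\ell^1$ length $2\pi$, so its cost is at most $2\pi\sqrt{M(\Delta W+\eta)}$. Thus
$$\mathcal C(\omega)\le2\pi\sqrt{M\Delta W}. \tag{17}$$

We call a critical point *stable* if its Hessian is positive semidefinite. This refers to the action, not to the dynamics of the map. Let $N$ be the number of $\tau$-orbits of stable ordered critical points, and assume that it is finite.

The Hessian has nonpositive off-diagonal entries. At an unstable point it therefore has a negative direction with nonnegative components. Let $b<b'\le\tau b$ be unstable critical points. A minimizer of $W$ on the invariant set $[b,b']$ is critical and differs from $b$ and $b'$. It is therefore interior, stable and ordered. So a chain contains at most $N$ unstable orbits, and at most $2N$ orbits in all.

The path just constructed gives a map $g$ of frequency $\omega$ whose orbits satisfy $W\le m^*+2\eta$. The flow decreases $W$, so the same bound holds on the associated maximal chain $K$. Then $\mathcal V(K)\le N(\Delta W+2\eta)$, and Eq. (14) gives
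$$\mathcal C(\omega)\le N\,\Delta W. \tag{18}$$

### 2.5. Mode-locked curves

Assume that $N=1$. Let $g$ be any map with $\rho(g)=\omega=2\pi p/q$, periodic or not. We show that
$$\mathcal F(g)\ge\liminf_{\omega'\to\omega}\mathcal C(\omega'). \tag{19}$$
If the chain $K$ of $g$ is maximal, this follows from Eqs. (13), (14) and (8).

Otherwise, since a chain has at most two orbits, $K$ is the orbit of a single point $b$, and there is a critical point $c$ with $b<c<\tau b$. The sets $\{k>c\}$ and $\{k<\tau^{-1}c\}$ are open in $P$, as shown in Sec. 2.3. So $\{k=b\}$ is compact. Let $\theta_-\le\theta_+$ be its extreme points.

The interval $J=(\theta_+,\sigma\theta_-)$ contains no point of $P$. The map $G=g^q-2\pi p$ commutes with $\sigma$, so $G-\mathrm{id}$ has one and the same sign on all the intervals $\sigma^jJ$. We take it positive, the other case being symmetric.

The remaining intervals $\sigma^j[\theta_-,\theta_+]$ are preserved by $G$. The lengths of their images under $\psi_{t_n}$ tend to zero, uniformly in $j$. Given $\eta>0$, we therefore have $g_t^q\ge\mathrm{id}+2\pi p-\eta$ for some $t$. Hence $\rho(g_t+2\eta)>\omega$.

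Every non-resonant $\omega'$ slightly above $\omega$ is then the rotation number of some $g_t+\delta$ with $0\le\delta\le2\eta$. By Eqs. (6) and (11), $\mathcal C(\omega')\le\mathcal F(g)+4\pi M\eta$. This proves Eq. (19), and Eq. (12) shows that the bound is attained.

### 2.6. Summary

Equations (16) and (17) extend to non-resonant frequencies by the continuity of $\mathcal C$ and Mather's limit. We have proved the following.

**Theorem.** *Let $h$ satisfy Eq. (1).*

1. *For every $\omega$, there is a $C^1$ control term of least size $\mathcal C(\omega)$ creating an invariant curve of frequency $\omega$. This size is also the infimum over the smooth control terms (7), which are analytic if $h$ is.*
2. *At resonances, $\mathcal C$ is given by Eq. (14). At every other frequency, $\mathcal C(\omega)=\lim_{2\pi p/q\to\omega}\mathcal C(2\pi p/q)$.*
3. *For every $\omega$, $\Delta W(\omega)\le\mathcal C(\omega)\le2\pi\sqrt{M\Delta W(\omega)}$.*
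4. *At a resonance with $N<\infty$, $\mathcal C\le N\Delta W$. If $N=1$, then $\mathcal C=\Delta W$, and the least size needed to create any invariant curve of rotation number $\omega$ is $\liminf_{\omega'\to\omega}\mathcal C(\omega')$.*

*Remark 1:* The factor $N$ and the exponent $1/2$ cannot be improved. For $h=(\varphi'-\varphi)^2/2-n^{-2}\cos n\varphi$ and $\omega=0$, the only admissible map is $g=\mathrm{id}$. One finds $M=2$, $N=n$, $\Delta W=2/n^2$ and $\mathcal C=2/n$.

*Remark 2:* Control terms depending on both variables do no better. If the twist map generated by $h-\tilde f(\varphi,\varphi')$ has an invariant curve of frequency $\omega$, then $E_g=\tilde f_2(g^{-1}\varphi,\varphi)+\tilde f_1(\varphi,g\varphi)$. Hence
$$\frac12\int_0^{2\pi}\Big(\sup_{\varphi'}|\tilde f_1(\varphi,\varphi')|+\sup_{\varphi'}|\tilde f_2(\varphi',\varphi)|\Big)d\varphi\ge\mathcal C(\omega).$$

*Remark 3:* There is no conflict with Refs. [9,10], where the competing curves are not required to carry a circle map of given frequency. We use the twist condition throughout, whereas the construction of Ref. [1] does not need it. We also do not determine the optimum over mode-locked curves when $N>1$.

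## 3. Analytical examples

The standard map has $h=(\varphi'-\varphi)^2/2-\varepsilon\cos\varphi$, so that
$$E_i=2x_i-x_{i+1}-x_{i-1}+\varepsilon\sin x_i.$$
The control term of Ref. [1] requires $\varepsilon\le2\sin(\omega/2)$. Its dominant part has size $\varepsilon^2/(4\sin^2(\omega/2))$.

### 3.1. Application to the standard map at large amplitude

Let $\varepsilon\ge4$. We show that $N=1$ at every resonance. This is clear for $q=1$. By the symmetries $x_i\mapsto x_i+2\pi i$ and $x_i\mapsto-x_i$, we may assume $0<p/q\le1/2$. Ordered critical points then satisfy $x_i<x_{i+1}$ and $x_{i+2}\le x_i+2\pi$.

Stability implies $2+\varepsilon\cos x_i\ge0$. So $x_i=2\pi n_i+\xi_i$ with $n_i\in\mathbb Z$ and $|\xi_i|\le2\pi/3$. After a translation, and possibly the reflection $x_i\mapsto-x_{-i}$, we have $x_0=\max_i|\xi_i|$.

Suppose that $x_0\ge\pi/2$. The function $2x+\varepsilon\sin x$ is nondecreasing on $[\pi/2,x_0]$, so $E_0=0$ gives $x_1+x_{-1}\ge\pi+4$.

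If $x_1\ge2\pi$, then $x_1\le x_0+2\pi$ implies $\sin x_1\ge0$. The equation $E_1=0$ then gives $4\pi\le x_0+x_2\le2x_0+2\pi$, which is false. So $x_1<2\pi$, and
$$\pi/4<4-\pi<x_{-1}<2\pi/3.$$
It follows that $\varepsilon\sin x_{-1}\ge2\sqrt2$. But $E_{-1}=0$ gives
$$\varepsilon\sin x_{-1}=(x_0-x_{-1})+(x_{-2}-x_{-1})<2\pi/3,$$
a contradiction.

Thus $|\xi_i|<\pi/2$ for all $i$. The sequence $(2\pi n_i)$ is ordered and takes values in $2\pi\mathbb Z$, which determines it up to a power of $\tau$. The action is strictly convex on the box $|\xi_i|<\pi/2$, so it has at most one critical point there. Hence $N=1$, and the theorem gives
$$\mathcal C(\omega)=\Delta W(\omega)\qquad\text{for all }\omega\in\mathbb R\text{ and }\varepsilon\ge4.$$
By part 4, the infimum of the sizes of the control terms that create any invariant curve at all is exactly $\inf_\omega\Delta W(\omega)$.

### 3.2. Application to the standard map at a fixed resonance

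Fix $\omega=2\pi p/q$ with $q\ge2$. For each $\theta$, we look for $y_i=\theta+i\omega+v_i$ in $X$, with $\sum_{i=0}^{q-1}v_i=0$, such that all the $E_i(y)$ have a common value $e(\theta)$. Such pseudo-orbits appear in quadratic flux minimization [8,15].

The discrete Laplacian is invertible on periodic sequences of zero sum. For small $\varepsilon$, the equation for $v$ is therefore a global contraction, with a unique solution analytic in $(\theta,\varepsilon)$. By uniqueness, $y_i=\psi(\theta+i\omega)$ with $\psi=\mathrm{id}+u$, and $\psi'>0$ for small $\varepsilon$.

This increasing curve contains every critical point, so there is only one maximal chain. Along the curve, $dW/d\theta=qe$ and all the $E_i$ have the same sign, so its cost equals the variation of that chain. By Eq. (14), the analytic control term (7) built from $\psi$ is exactly optimal, and
$$\mathcal C(\omega)=\frac12\int_0^{2\pi}|e|\,d\theta.$$

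We expand the relation
$$e=2u-u(\cdot+\omega)-u(\cdot-\omega)+\varepsilon\sin(\theta+u).$$
The function $e$ has only nonzero harmonics divisible by $q$, and $u$ has no harmonics divisible by $q$. By induction, the terms of order $\varepsilon^n$ have degree at most $n$ in $\theta$.

With $z=-\varepsilon \mathrm e^{\mathrm i\theta}$, write the highest harmonics of $\mathrm iu$ as $\sum b_nz^n$, and put $\exp(\sum b_nz^n)=\sum c_nz^n$. Then $8\sin^2(n\omega/2)\,b_n=c_{n-1}$ for $n<q$. This gives the recursion known from the semistandard map [16]:
$$c_0=1,\qquad c_n=\frac1{8n}\sum_{j=1}^n\frac{j\,c_{j-1}c_{n-j}}{\sin^2(j\omega/2)}>0\qquad(1\le n<q).$$
We obtain $e=(-1)^{q+1}c_{q-1}\varepsilon^q\sin q\theta+O(\varepsilon^{q+1})$, and therefore
$$\mathcal C(2\pi p/q)=2c_{q-1}\,\varepsilon^q+O(\varepsilon^{q+1}).$$
The optimal order is thus $\varepsilon^q$, in place of $\varepsilon^2$. For $\omega=2\pi/3$, the optimal size is $\varepsilon^3/12$ to leading order, against $\varepsilon^2/3$ in Ref. [1].

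For $\omega=\pi$, the construction can be carried out for all $\varepsilon<4$. Ordered sequences have the form $y_0=\theta-d$, $y_1=\theta+\pi+d$ with $|d|\le\pi/2$. The condition $E_0=E_1$ reads
$$4d=\varepsilon\sin\theta\cos d.$$
It has a unique analytic solution $d(\theta)$, and $|d'|\le\varepsilon/4<1$. The resulting increasing curve contains all the ordered critical points, so the argument above applies. The invariant curve and the optimal control term are
$$\varphi=\theta-d(\theta),\qquad A=\pi-2d(\theta),\qquad f'(\varphi)=-\varepsilon\cos\theta\,\sin d(\theta).$$
Since $W=\pi^2+4d^2-2\varepsilon\sin\theta\sin d$, the optimal size is
$$\mathcal C(\pi)=\max_{0\le d\le\pi/2}\,(2\varepsilon\sin d-4d^2).$$
This covers the parameters $\varepsilon=1.5$, $\omega=\pi$ used in Ref. [1].
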